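# Tangent lines take the twistor superstring off shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** A twistor and its worldsheet derivative together form an Atiyah-Drinfel'd-Hitchin-Manin twistor. Vertex operators built from this pair exist for any momentum. We prove that their correlators on a single connected curve equal the sum of MHV Feynman trees of N=4 super Yang-Mills, for any degree, with any or all legs off shell. The planar integrand at every loop order follows by sewing.

## 1. Introduction

A twistor is a solution of the mass-shell condition. This makes the twistor superstring [1–4] very economical: a whole tree amplitude of N=4 super Yang-Mills comes from one connected curve, through the formula of Roiban, Spradlin, and Volovich (RSV) [3]. It also leaves the string with little to say about Green functions, or about the loops made by sewing them.

Siegel [5] proposed to remove this limitation with Atiyah-Drinfel'd-Hitchin-Manin (ADHM) twistors [6], pairs of twistors that contain a point of spacetime. He gave an action, reduced it to Berkovits' [4] by solving constraints, and obtained it as a tensionless limit. He gave no off-shell vertex operators or amplitudes, and left Feynman rules and loops as open problems. One obstacle is that his constraints include $p^2=0$ and make the second twistor pure gauge.

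On shell, the relation to Feynman rules is now understood. The natural rules are those of Cachazo, Svrček, and Witten [7], whose vertices are Maximally Helicity Violating (MHV) amplitudes. They follow from lightcone or twistor actions [8]. Gukov, Motl, and Neitzke [9] argued that, for suitable contours, connected curves and MHV diagrams reduce to the same integral. The RSV formula was later established by factorization and recursion [10].

Much less is known off shell. The scattering equations [11] can be deformed, separately for each ordering, to give off-shell $\phi^3$ trees [12]. For Yang-Mills, Lam found that this deformation fails beyond three points, and that the missing terms must be supplied from Feynman diagrams [13]. Connected formulas exist for certain form factors and Wilson lines, where each off-shell momentum is split between two on-shell punctures [14]. Two-twistor strings have been quantized, but they describe massive particles on their own mass shell [15].

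At loop level, the twistor string on higher-genus surfaces includes conformal supergravity [16]. Nodal spheres give Yang-Mills integrands at low loop orders, usually with propagators linear in the loop momenta [17]. A worldsheet formula for the integrand with ordinary propagators has been proven at one loop, in the MHV sector [18].

In this paper we obtain two results:

1. We take the second twistor to be the derivative of the first, so that the ADHM twistor is the tangent line to the string. This gives a local vertex operator for arbitrary momentum. Its correlators are exactly the off-shell MHV trees, with no correction terms. To our knowledge this is the first connected formula for Yang-Mills Green functions with all legs off shell.
2. We express the planar integrand, at any loop order, multiplicity, and helicity, as sewing limits of these correlators.

The next section reviews the MHV rules and the string. Section 3 gives the vertex operators, the formula, and two examples. Section 4 proves the formula, and Section 5 treats loops. We end with some remaining problems.

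## 2. Twistor superstring

The MHV rules use a dotted reference spinor. Taking it as the first element of a basis, we write any complex momentum as a pair of undotted spinors:

$$p=(\lambda,\kappa),\qquad p^2=\langle\kappa\lambda\rangle,\qquad \langle ab\rangle=a^1b^2-a^2b^1 .$$

On shell, $\kappa=s\lambda$ for some number $s$. Each leg also carries four anticommuting $\eta$'s. The vertices, for $m\ge3$, are

$$\frac{\delta^{0|8}\left(\sum_i\lambda_i\eta_i\right)}{\langle12\rangle\langle23\rangle\cdots\langle m1\rangle},\qquad \langle ij\rangle=\langle\lambda_i\lambda_j\rangle .$$

A propagator joins $(p,\eta)$ to $(-p,\eta)$ with the factor $\int d^4\eta/p^2$. Let $T_{n,d}$ be the sum of color-ordered trees with $d$ vertices and $n$ amputated legs. It depends on the $\kappa$'s only through the propagators.

Any subset $S$ of the legs may be off shell. We fix generic $\lambda_i$ with $\sum\lambda_i=0$, and regard amplitudes as functions on the vector space

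$$K=\Big\{\kappa_i\ :\ \sum\kappa_i=0,\quad \kappa_i\propto\lambda_i\ \text{for } i\notin S\Big\},\qquad \dim K=n+|S|-2 .$$

For a set of legs $I$, we write $p_I=(\lambda_I,\kappa_I)$ for the total momentum. Then $p_I^2$ is a linear function on $K$.

The string has a supertwistor $Z=(\rho^\alpha,\mu,\nu,\chi)$, where $\mu,\nu$ are the components of the dotted spinor, and a Yang-Mills current $j$. If the vertex operators contain no conjugate twistors, their correlator reduces to zero modes. At degree $d$ these are polynomials $Z(z)=\sum_{r=0}^dZ_rz^r$. The single-trace part of the correlator is [2–4]

$$\int\frac{\prod_r d^{4|4}Z_r}{\mathrm{GL}(2)}\ \prod_{i=1}^n\frac{dz_i}{z_{i,i+1}}\,\Phi_i ,\qquad z_{ij}=z_i-z_j ,$$

where the $\Phi_i$ are the wave functions. We drop the usual factors of $2\pi$.

As in [3], $\delta$ functions are holomorphic: each solution contributes the inverse of the Jacobian determinant, with no absolute value. Differentials therefore anticommute among themselves, and so do bosonic $\delta$'s. Both will always come in pairs, so the order of the legs and modes produces no signs.

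## 3. ADHM vertex operators

An ADHM twistor is a pair of supertwistors modulo GL(2), that is, a line in twistor space. The string supplies one at each of its points:

$$\Lambda(z)=(Z,\ Z'),\qquad Z'=\partial_zZ .$$

(That the tangent lines of a twistor curve trace out a null curve in spacetime is classical [19].) For any component $f$ of $Z$, and any spinor $\kappa$, define

$$f[\kappa]=\frac{\langle\kappa\rho'\rangle f-\langle\kappa\rho\rangle f'}{\langle\rho\rho'\rangle}.$$

This is the linear function of $\kappa$ with $f[\rho]=f$ and $f[\rho']=f'$. The spacetime coordinate of the line is given by $p\cdot X(z)=\mu[\lambda]+\nu[\kappa]$. Our vertex operator is

$$V=\int dz\,j(z)\int\frac{dt}{t}\,\delta^2\big(t\rho(z)-\lambda\big)\,\exp\big(i\,p\cdot X(z)+i\,\chi[\lambda]\eta\big). \tag{1}$$

It is a plane wave with the off-shell spinor of [7], as in the twistor action [8], but evaluated on the tangent line. For $\kappa=s\lambda$ the exponent becomes $it(\mu+s\nu+\chi\eta)$, and (1) is the usual on-shell operator.

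A local rescaling of $Z$, or a change of coordinate $z$, replaces $Z$ and $Z'$ by linear combinations, so $X$ is invariant. There is no anomalous weight, because $Z$ has no contraction with itself and the generators of these transformations are linear in the conjugate twistor. The integrand of (1) is thus a neutral primary of weight one for every $p^2$, wherever $\langle\rho\rho'\rangle\ne0$. The price is a singularity at $\langle\rho\rho'\rangle=0$, which we must show leaves no trace.

Integrating over the modes of $\mu,\nu,\chi$ gives

$$\delta^4\Big(\sum p_i\Big)\,G_{n,d}=\int\frac{\prod_rd^2\rho_r}{\mathrm{GL}(2)}\prod_{i=1}^n\frac{dz_i\,dt_i}{z_{i,i+1}\,t_i}\,\delta^2\big(t_i\rho(z_i)-\lambda_i\big)\prod_{r=0}^d\delta\big(A(z^r)\big)\,\delta\big(B(z^r)\big)\,\delta^{0|4}\big(C(z^r)\big), \tag{2}$$

where, for a polynomial $f$ of degree at most $d$,

$$A(f)=\sum_it_if(z_i),\qquad B(f)=\sum_if[\kappa_i]\big|_{z_i},\qquad C(f)=\sum_it_if(z_i)\,\eta_i .$$

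The monomials $z^r$ can be replaced by any other basis, since the four bosonic Jacobians cancel the four fermionic ones. Momentum conservation is the product of $\delta(A(\rho^\alpha))\,\delta(B(\rho^\alpha))$ over $\alpha=1,2$. We normalize GL(2) by fixing $z_1,z_2,z_3,t_1$, deleting their differentials, and multiplying by $z_{12}z_{23}z_{31}t_1$. No integrations are left over, so $G_{n,d}$ is a finite sum over solutions. The equations are the same for all color orderings.

Our main result is that, for all $n\ge3$, $d\ge1$, and $S$, at generic momenta,

$$\boxed{\,G_{n,d}=T_{n,d}\,} \tag{3}$$

When $S$ is empty, this is the equivalence of the RSV formula and the MHV rules.

The equations have a simple meaning. The $A$ equations say that $h=\sum t_i/(z-z_i)$ falls off as $z^{-d-2}$. Its remaining $n-2-d$ zeros form a divisor $H$. (For $d>n-2$ both sides of (3) vanish.) Multiplication by $h\,dz$ identifies the polynomials $f$ with the one-forms that vanish on $H$ and have at most simple poles at the punctures. We use this identification from now on. In particular, $\rho$ becomes

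$$P=\sum_i\frac{\lambda_i\,dz}{z-z_i}.$$

Near a puncture, expand

$$f=\Big(\frac{f_i}{z-z_i}+f_i'+\dots\Big)dz,\qquad P=\Big(\frac{\lambda_i}{z-z_i}+\pi_i+\dots\Big)dz ,$$

and define

$$W_i=\langle\lambda_i\pi_i\rangle=\sum_{j\ne i}\frac{\langle ij\rangle}{z_{ij}} .$$

The singularity of (1) is at $W_i=0$. Now write $\kappa_i=b_i\lambda_i+a_i\pi_i$, with $a_i=0$ for $i\notin S$. Then

$$B(f)=\sum_i(b_if_i+a_if_i'),\qquad p_i^2=-a_iW_i,\qquad d^2\kappa_i=W_i\,db_i\,da_i\quad(i\in S). \tag{4}$$

A one-form with no poles vanishes, so $B=0$ is a set of $d+1$ independent conditions on the $b$'s. The solutions $(a,b)$ therefore form a space of dimension $n+|S|-d-1$.

This is also the dimension of the space of functions $\phi$ whose poles are bounded by $H+\sum_{i\in S}z_i$. Each such function gives a solution, by expanding $\phi=a_i/(z-z_i)+b_i+\dots$ and applying the residue theorem to $\phi f$. If all $a_i$ and $b_i$ vanish, then $\phi P$ has no poles, so $\phi=0$. Hence every solution comes from exactly one $\phi$, and

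$$p_i=\mathop{\rm Res}_{z_i}\,(P,\ \phi P). \tag{5}$$

The momentum density $(P,\phi P)$ is null everywhere, as the constraints of [5] require. Its residues need not be null, because it has double poles.

We now work out the lowest cases, which fix all normalizations. For $n=d+2$, choose the basis $f_{(a)}$, $a=1,\dots,n-1$, with $t_bf_{(a)}(z_b)=\delta_{ab}$ for $b<n$. Trade $t_2,\dots,t_n$ for $c_a=t_nf_{(a)}(z_n)$. The coefficients of $\rho$ become the $\lambda_a$, the $A$ equations set $c_a=-1$, and the fermions give

$$\Delta=\prod_{a<n}\delta^{0|4}(\eta_a-\eta_n).$$

At $c_a=-1$ the measure is $dc_1dc_2$ for $n=3$, and $dc_1dc_2dc_3dz_4\,z_{31}/(z_{34}z_{41})$ for $n=4$. The last $\delta^2$ gives $1/\langle12\rangle$. Replacing $f_{(1)},f_{(2)}$ by $\rho^1,\rho^2$, to extract momentum conservation, gives $\langle12\rangle^2$.

Thus $G_{3,1}=\langle12\rangle\Delta$, which is the three-point vertex. For $d=1$ and any $n$, use instead the gauge $\rho=(1,z)$. Each integral over $z_i,t_i$ gives $-1/t_i$, and $\langle ij\rangle=-t_it_jz_{ij}$, so we get the $n$-point vertex. The constant from changing gauge is independent of $n$, and is 1 by the case $n=3$. This proves (3) for $d=1$.

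For four points and degree two,

$$G_{4,2}=\langle12\rangle\Delta\sum_{B=0}{\rm Res}\ \Big(\frac1{z_{41}}+\frac1{z_{34}}\Big)\frac{dz_4}{B},$$

where $B$ is evaluated on $f_{(3)}=dz/(z-z_3)-dz/(z-z_4)$. As $z_4\to z_3$, (4) gives $B\to p_{34}^2/\langle34\rangle$.

For $z_4\to z_1$, first subtract $\langle\lambda_1P\rangle/\langle41\rangle$ from $f_{(3)}$, which does not change $B$. What remains is $-\langle12\rangle/\langle41\rangle$ times the form with residues $1,-1$ at $z_2,z_3$. Relabeling the previous limit gives $B\to-\langle12\rangle p_{23}^2/(\langle23\rangle\langle41\rangle)$. The residue theorem in $z_4$ then yields

$$G_{4,2}=\Delta\left(\frac{\langle12\rangle\langle34\rangle}{p_{12}^2}+\frac{\langle23\rangle\langle41\rangle}{p_{23}^2}\right)=T_{4,2}. \tag{6}$$

This function vanishes on shell but not off shell, so the RSV formula cannot see it.

## 4. Feynman rules

To prove (3) in general, we show that both sides have the same singularities on $K$. The factorization of the twistor measure follows [9,10]. Treating a sum over solutions as the pushforward of a form is familiar from [20], and the final scaling argument is a version of the all-line shift [21]. The new issues are the poles at $W_i=0$ and the possibility that solutions run away to infinity. There are five steps.

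**(1) The moduli space is compact and smooth.** Let the sphere degenerate to any stable nodal curve. The form $P$ is still determined by its residues. Its residue at a node is some $\lambda_I\ne0$.

Let $\mathcal M$ be the space of stable curves together with an effective divisor $H$, of degree $n-2-d$, on which both components of $P$ vanish. Such a divisor cannot approach a node or a puncture, where $P$ has nonzero residue. Since the space of stable curves is compact, so is $\mathcal M$.

The one-forms $f$ are sections of a line bundle of total degree $d$. On each component of the curve $P^1$ and $P^2$ are independent, because their residues are generic. So the bundle has degree at least 1 on each component.

On a nodal curve of genus zero, a line bundle with nonnegative degree on each component has one more section than its total degree. The counting that led to (5) therefore holds on all of $\mathcal M$, with $\phi$ continuous across the nodes.

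Now let the $\lambda$'s vary. The data (curve, $H$, $P^1,P^2$) form an open set in a vector bundle of rank $2d+2$ over a smooth space of dimension $(n-3)+(n-2-d)$. The parameters that open the nodes are among its coordinates. Our $\mathcal M$ is a fiber of the map from this space to the $\lambda$'s, which have $2n-2$ independent components.

By Sard's theorem, applied to each stratum, a generic fiber is smooth, has dimension $d-1$, and meets the strata transversally. Its nodal curves therefore form a divisor with normal crossings.

**(2) The measure has no poles at $W_i=0$.** The solutions $\phi$ form a vector bundle $\mathcal X$ over $\mathcal M$, with

$$\dim\mathcal X=(d-1)+(n+|S|-d-1)=\dim K .$$

Equation (5) maps $\mathcal X$ to $K$. Over a generic point of $K$, the preimages are exactly the solutions in (2). Indeed, $p_i^2\ne0$ forces $W_i\neq0$ for $i\in S$, and a node would force some $p_I^2=0$, since there $\kappa_I=\phi\,\lambda_I$.

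Multiply the integrand of (2) by the volume form $d\kappa$ of $K$. The $\delta$'s turn it into a form $\omega$ of top degree on $\mathcal X$, and $G\,d\kappa$ is the sum of $\omega$ over preimages.

In the variables $a_i,b_i$, equation (4) shows that $W_i$ appears only in the numerator of $\omega$. None of the $\delta$'s produces a pole: the $A$ equations are independent in the $t$'s, the $B$ equations are independent in the $b$'s, and the $\delta^2$'s are transverse by step (1). So $\omega$ is holomorphic on smooth curves.

**(3) The poles at nodes factorize.** Poles occur in codimension one, so it suffices to consider a single node. Let it separate the legs into $I$ and $J$, with degrees $d_I+d_J=d$. Use a coordinate $z$ on the first side and $w=q/z$ on the second, so that the node forms at $q=0$. After absorbing $z_i^{d_J}$ into $t_i$, we can use the basis

$$1;\qquad z,\dots,z^{d_I};\qquad w,\dots,w^{d_J}.$$

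At $q=0$ the powers of $z$ vanish on the second side, and the powers of $w$ vanish on the first. The argument of step (2) still applies, so the only possible singularity is in the Parke-Taylor form $\prod(dz_i/z_{i,i+1})/\mathrm{SL}(2)$. This form has no pole unless $I$ is consecutive. In that case it becomes $\pm dq/q$ times the Parke-Taylor forms of the two sides, each with an extra puncture at the node.

The residue of $\omega$ is thus a product of two integrands that share the constant mode. That mode contributes

$$\frac{d^2\rho_0}{\mathrm{GL}(1)}\ \delta(A_I+A_J)\,\delta(B_I+B_J)\,\delta^{0|4}(C_I+C_J), \tag{7}$$

where $A_I$ is the contribution of the legs in $I$ to $A(1)$, and similarly for the others.

Compare this with two copies of (2) sewn together by $\int d^4p\,d^4\eta\,\delta(p^2)$. Here $p=(\lambda,s\lambda)$, so $d^4p\,\delta(p^2)=\pm d^2\lambda\,ds$. Fix the two scale invariances by setting the $t$'s of the sewn legs to $1$ and $-1$. Their $\delta^2$'s then set both constant modes equal to $\lambda$, leaving

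$$d^2\lambda\,ds\,d^4\eta\ \ \delta(A_I+1)\,\delta(A_J-1)\,\delta(B_I+s)\,\delta(B_J-s)\,\delta^{0|4}(C_I+\eta)\,\delta^{0|4}(C_J-\eta).$$

Integrating over $s$ and $\eta$ gives (7) in the gauge $A_I=-1$. This gauge has unit determinant, and is allowed because $H$ avoids the node.

Summed over preimages, the residue of $\omega$ therefore equals the residue at $p_I^2=0$ of

$$c\ \frac{d\kappa}{p_I^2}\int d^4\eta\ G_{|I|+1,\,d_I}\,G_{|J|+1,\,d_J}, \tag{8}$$

where the sewn legs are on shell and $c$ is a sign.

This sign is independent of $n$, $d$, $I$, and $S$. To see this, gauge-fix the first and last punctures of both $I$ and $J$. All other punctures, and all nonconstant modes, then enter the two expressions in identical blocks that commute with everything.

**(4) No solution runs away.** We claim that $\kappa=0$ implies $\phi=0$, at every point of $\mathcal M$. Since $\mathcal M$ is compact and (5) is linear in $\phi$, it will follow that bounded sets in $K$ have bounded preimages in $\mathcal X$.

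If $\kappa=0$, the residue theorem shows that $\phi P$ also has zero residue at each node. We can then treat each component separately, with generic $\lambda$'s at its punctures and nodes. So assume the curve is smooth. Having no residues, $\phi P$ is exact:

$$\phi P=dY,\qquad Y=u-\sum_i\frac{a_i\lambda_i}{z-z_i},$$

for any constant spinor $u$.

Suppose a solution with $\phi\neq0$ existed for generic $\lambda$'s. The equations are algebraic, so over some small open set of $\lambda$'s we could choose the $z_i$ and $a_i$ holomorphically. Consider

$$U=\sum_ia_iW_i=\sum_{i<j}(a_i+a_j)\frac{\langle ij\rangle}{z_{ij}} .$$

The quadratic differential $\langle P\,dY\rangle$ vanishes identically. At $z_i$ its double pole has coefficient $-a_iW_i$, and its simple pole has coefficient $-\partial U/\partial z_i$. So along the family,

$$U=0,\qquad \partial U/\partial z_i=0,\qquad W_i\,da_i=0 .$$

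The last equation holds because one of the two holomorphic factors of $a_iW_i$ must vanish identically.

Differentiating $U=0$ now shows that $U$ is stationary under every variation of the $\lambda$'s that preserves their sum. This means that

$$u_i=\sum_{j\ne i}\frac{(a_i+a_j)\lambda_j}{z_{ij}}$$

is independent of $i$. Choose $u$ to be this common value. The one-form $\langle PY\rangle$ has at most simple poles, with residues

$$\langle\lambda_i,\,u-u_i\rangle+2a_iW_i=0 .$$

Hence it vanishes. Then $Y$, $P$, and $dY$ are all parallel, so the direction of $Y$ is constant. So is the direction of $P$, which makes all the $\lambda_i$ parallel. This contradicts their being generic, and proves the claim.

**(5) The singularities determine the function.** We use induction on $d$, for all $n$ and $S$, to show that $G=c^{d-1}T$. The case $d=1$ was done above.

Let $\alpha$ be a smooth, compactly supported form of type $(0,\dim K-1)$ on $K$. By step (4), its pullback to $\mathcal X$ has compact support. By steps (1)–(3), $\omega$ has only simple poles, on divisors $D$ with normal crossings. It is therefore locally integrable, and so is $G$. Stokes' theorem gives

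$$\int_KG\,d\kappa\wedge\bar\partial\alpha=\int_{\mathcal X}\omega\wedge\bar\partial\alpha=\pm2\pi i\sum_D\int_D{\rm Res}_D\,\omega\wedge\alpha , \tag{9}$$

with a sign that depends only on $\dim K$.

The same residue formula applies to $T\,d\kappa$ on $K$, because the denominators of each tree are independent linear functions. It is enough to check this for a cubic tree with all legs on shell. If its $n-3$ denominators all vanish, every line has $\kappa=s\lambda$, and momentum conservation makes the three $s$'s at each vertex equal. This leaves one dimension out of $n-2$, as required.

Cutting a tree at a propagator gives two trees. So by (8) and induction, the right side of (9) is $c^{d-1}$ times the corresponding expression for $T$. Therefore

$$\bar\partial\,(G-c^{d-1}T)=0$$

as a distribution on all of $K$, and the difference is an entire function.

Both terms are homogeneous of degree $1-d$ in $\kappa$. For $T$ this counts the propagators, and for $G$ it counts the $B$ equations other than momentum conservation. An entire function of negative degree vanishes, which completes the induction. Finally, (6) gives $c=1$, and (3) is proven.

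## 5. Loops

With the legs off shell, we can sew them. The use of forward limits for supersymmetric loops goes back to [22]. The argument here adapts Bullimore's recursion for MHV diagrams [23]. We give it in full, since we need it off shell and with a definite regulator.

A planar diagram divides a disk into outer regions $x_1,\dots,x_n$ and inner regions $y_1,\dots,y_\ell$. Each line carries the difference of the momenta assigned to its two sides, so $p_i=x_{i+1}-x_i$.

Call a diagram *admissible* if no region occurs twice around a vertex, and no two lines, including external ones, separate the same pair of regions. This omits tadpole and self-energy subdiagrams, which supersymmetry removes in the way shown below.

Let $\mathcal I^{(\ell)}_{n,d}$ be the sum of connected admissible diagrams with $d$ vertices and labeled inner regions, with the internal $\eta$'s integrated. It is a rational function, and is nonsingular when the legs go on shell. There $\mathcal I^{(\ell)}_{n,d}/\ell!$ is the planar integrand of the MHV rules [23]. The N$^k$MHV sector has $d=k+1+\ell$.

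Choose generic spinors $\xi,\zeta$, and shift all the inner regions together:

$$\hat y_a=y_a+\tau\,(0,\xi).$$

The vertices do not change. Neither do the propagators, except those between an inner and an outer region, whose denominators are linear in $\tau$. For $\ell\ge1$ every diagram has at least one of these, so $\mathcal I\to0$ at large $\tau$.

Admissibility makes all the poles simple. Let $\tau_{ai}$ be the zero of $(\hat y_a-x_i)^2$. Partial fractions give

$$\mathcal I^{(\ell)}_{n,d}=\sum_{a,i}\frac{R_{ai}}{(y_a-x_i)^2},$$

where $R_{ai}$ is the sum of the diagrams with a line between $y_a$ and $x_i$, with that denominator omitted, evaluated at $\tau_{ai}$.

Cutting this line turns $\hat y_a$ into an outer region, and splits $x_i$ into two regions $x$ and $x'$. We separate them by setting

$$x=x_i,\qquad x'=x_i+(\epsilon\zeta,\ \epsilon'\xi).$$

We claim that

$$R_{ai}=\lim_{\tau\to\tau_{ai}}\ \lim_{\epsilon'\to0}\ \lim_{\epsilon\to0}\int d^4\eta\ \ \mathcal I^{(\ell-1)}_{n+2,d}\big(\dots,x_{i-1},x,\hat y_a,x',x_{i+1},\dots;\ \hat y_{b\ne a}\big), \tag{10}$$

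where the two new legs have the same $\eta$.

Every diagram in $R_{ai}$ appears once on the right side, and has a smooth limit. The other diagrams on the right side are those that become inadmissible on sewing. They are of two kinds, and both drop out.

**(1) Some vertex touches both $x$ and $x'$.** Suppose $m\ge1$ vertices do so. Through each of them draw an arc that runs from the boundary in $x$ to the boundary in $x'$ and crosses no lines. The arcs can be taken disjoint. Each one cuts off a part of the diagram that contains the two new legs and none of the original ones.

Shift the $\eta$'s of all lines in one such part by a common anticommuting parameter. Since the $\lambda$'s at each vertex sum to zero, only the vertex on the arc changes. It changes by $\pm\epsilon\zeta$ times the parameter.

The parts are strictly nested, so these $m$ shifts are independent. Thus $4m$ of the anticommuting integration variables appear only multiplied by $\epsilon$, and their integral is $O(\epsilon^{4m})$.

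A bracket in the denominator of a vertex involves three consecutive regions. It vanishes, linearly in $\epsilon$, only if these include both $x$ and $x'$. This happens for at most three brackets at each of the $m$ vertices.

The only singular propagator is one between $x$ and $x'$, with denominator $\epsilon\epsilon'\langle\xi\zeta\rangle$. There is at most one, and if it is present then $m\ge2$. The diagram is therefore $O(\epsilon^m)$ without that propagator, and $O(\epsilon^{m-1})$ with it. In both cases it vanishes as $\epsilon\to0$.

**(2) No vertex touches both, but some region other than $\hat y_a$ borders both.** Now all denominators are nonzero at $\epsilon=0$. An arc through $x$, that region, and $x'$ crosses two lines. It cuts off a subdiagram that contains the two new legs.

At $\epsilon=0$ the two crossed lines carry opposite spinors $\pm\lambda$, and the supermomenta of the new legs cancel. The vertices of the subdiagram therefore contain the factor $\delta^{0|8}\big(\lambda(\eta_1-\eta_2)\big)$, where $\eta_1,\eta_2$ belong to the crossed lines. This factor is zero, since it has degree eight in only four anticommuting variables.

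This proves (10). Let $\mathcal F$ be the operation that takes the limits in (10), divides by $(y_a-x_i)^2$, and sums over $a$ and $i$. Then

$$\mathcal I^{(\ell)}_{n,d}=\mathcal F\,\mathcal I^{(\ell-1)}_{n+2,d} .$$

All trees are admissible, so $\mathcal I^{(0)}=T$. Iterating, with new generic $\xi,\zeta$ at each step, and using (3), we obtain

$$\boxed{\ \mathcal I^{(\ell)}_{n,d}=\mathcal F^{\,\ell}\,G_{n+2\ell,\,d}\ } \tag{11}$$

Each term comes from one connected rational curve with $\ell$ pairs of punctures sewn together. Its degree $d=k+1+\ell$ is the one Witten conjectured for $\ell$ loops [2]. Individual terms have spurious poles from the shifts, but their sum is exactly the integrand with ordinary Feynman propagators, with no change of loop variables.

The off-shell formula is essential in (11). Once $x_i$ is split, $p_i^2$ itself appears as a denominator on the right side of (10). So $G$ is evaluated at generic off-shell momenta, and the external legs are put on shell only at the end.

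## 6. Conclusions

We have given the twistor superstring a local off-shell vertex operator, by identifying the ADHM twistor with the tangent line of the string. Its correlators are the Feynman trees of the MHV rules, for any degree and any set of off-shell legs. Sewing them gives the planar integrand to all loop orders. This supplies the momentum-space Feynman rules and the planar loop integrands asked for in [5], without quantizing the reducible constraints of the ADHM action.

Several things lie beyond what we have shown:

1. Like other Green functions in gauge theory, ours depend on the gauge, here through the reference spinor. Gauge-invariant composite operators might be built from the same $X(z)$.
2. Equation (11) uses the sphere together with a field-theory sewing rule, and its limits are taken after summing over solutions. We have not derived it from a path integral at higher genus.
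3. We have treated only planar integrands. Nonplanar loops, and the infrared regularization of the loop integrals, remain to be included.
4. We have said nothing about the QCD-like string of [5]. It would be interesting to know whether (1) survives at nonzero tension.

## References

1. V.P. Nair, Phys. Lett. 214B (1988) 215.
2. E. Witten, hep-th/0312171.
3. R. Roiban, M. Spradlin, and A. Volovich, hep-th/0403190.
4. N. Berkovits, hep-th/0402045.
5. W. Siegel, hep-th/0404255.
6. M.F. Atiyah, V.G. Drinfel'd, N.J. Hitchin, and Yu.I. Manin, Phys. Lett. 65A (1978) 185; W. Siegel, hep-th/9412011.
7. F. Cachazo, P. Svrček, and E. Witten, hep-th/0403047.
8. P. Mansfield, hep-th/0511264; H. Feng and Y.-t. Huang, hep-th/0611164; R. Boels, L. Mason, and D. Skinner, hep-th/0702035.
9. S. Gukov, L. Motl, and A. Neitzke, hep-th/0404085.
10. C. Vergu, hep-th/0612250; D. Skinner, arXiv:1007.0195; L. Dolan and P. Goddard, arXiv:1111.0950.
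11. F. Cachazo, S. He, and E.Y. Yuan, arXiv:1307.2199; L. Mason and D. Skinner, arXiv:1311.2564.
12. C.S. Lam and Y.-P. Yao, arXiv:1511.05050; L. Dolan and P. Goddard, arXiv:1910.12791.
13. C.S. Lam, arXiv:1905.05101.
14. S. He and Y. Zhang, arXiv:1607.02843; A. Brandhuber, E. Hughes, R. Panerai, B. Spence, and G. Travaglini, arXiv:1608.03277; S. He and Z. Liu, arXiv:1608.04306; L.V. Bork and A.I. Onishchenko, arXiv:1704.00611.
15. G. Albonico, Y. Geyer, and L. Mason, arXiv:2301.11227; C. Kunz, arXiv:2502.03581.
16. N. Berkovits and E. Witten, hep-th/0406051; L. Dolan and P. Goddard, hep-th/0703054.
17. Y. Geyer, L. Mason, R. Monteiro, and P. Tourkine, arXiv:1507.00321, arXiv:1607.08887; K.A. Roehrig and D. Skinner, arXiv:1709.03262; Y. Geyer and R. Monteiro, arXiv:1805.05344.
18. J.A. Farrow and A.E. Lipstein, arXiv:1705.07087; J.A. Farrow, Y. Geyer, A.E. Lipstein, R. Monteiro, and R. Stark-Muchão, arXiv:2007.00623.
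19. W.T. Shaw, Class. Quant. Grav. 2 (1985) L113.
20. N. Arkani-Hamed, Y. Bai, S. He, and G. Yan, arXiv:1711.09102.
21. K. Risager, hep-th/0508206; H. Elvang, D.Z. Freedman, and M. Kiermaier, arXiv:0811.3624.
22. A. Brandhuber, B. Spence, and G. Travaglini, hep-th/0510253; S. Caron-Huot, arXiv:1007.3224; N. Arkani-Hamed, J.L. Bourjaily, F. Cachazo, S. Caron-Huot, and J. Trnka, arXiv:1008.2958.
23. M. Bullimore, L. Mason, and D. Skinner, arXiv:1009.1854; M. Bullimore, arXiv:1010.5921.
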